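\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,mathrsfs}
\usepackage[all]{xy}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theoremb}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\def\ov{\overline}
\def\menos{\backslash}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\crG{\mathscr{G}}
\def\crGf{\mathscr{G}^{\mathrm{fin}}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\cS{\mathcal{S}}
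\def\cU{\mathcal{U}}
\def\bD{\mathbf{D}}
\def\oH{\overline{H}}
\def\tP{\widetilde{P}}
\def\ev{\mathtt{eval}}
\def\sing{\mathrm{Sing}}
\def\exit{\mathrm{Exit}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}

\title[Truncations of links and exit paths]{Postnikov truncations of links and exit paths of stratified spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Intersection homotopy groups are the homotopy groups of a simplicial set defined by Gajer.
Chataur, Saralegi-Aranguren and Tanr\'e recovered this simplicial set by replacing each link with
a Postnikov section, for homotopically stratified spaces with finitely many strata, manifold strata
and connected links.

We remove these three hypotheses. The result holds for any perversity and over any poset, as soon as
the strata are forward tame and their homotopy links are fibred. Neither of these two conditions can
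be dropped. We also obtain a formula with no induction on the strata: for such a space, if it is
metrizable, the Gajer space is the colimit of the initial presheaf with truncated values on the
$\infty$-category of exit paths.
\end{abstract}

\maketitle

\section*{Introduction}

The intersection homology of Goresky and MacPherson \cite{GM1} can be computed from Deligne's sheaf,
which is built one stratum at a time by alternating extensions and truncations \cite{GM2}.
Banagl's intersection spaces \cite{Ban} carry out a truncation on spaces, through a homology
decomposition of the links. Gajer \cite{Gaj} proceeds differently. He keeps the singular simplexes
all of whose faces are allowable for a perversity $\ov p$. They form a Kan complex
$\crG_{\ov p}X$, whose homotopy groups are studied in \cite{CST2,ST}.

\medskip
Chataur, Saralegi-Aranguren and Tanr\'e showed that Gajer's construction also truncates the links.
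Their \emph{linkwise localization} removes a bottom stratum $S$ and glues back the fibrewise
Postnikov section, in degree $D\ov p(S)$, of the homotopy link of $S$. The procedure is iterated
over the strata. By \cite[Theorem 4.2]{CST}, the result has the homotopy type of $\crG_{\ov p}X$ if
$X$ is homotopically stratified in the sense of Quinn \cite{Qui}, its strata are manifolds, they are
finite in number, and the local homotopy links are connected. We know of no more general statement
in the literature. The proof uses manifolds to obtain neighborhoods of mapping cylinder type, and
connectedness to apply a Van Kampen theorem.

\medskip
We consider a space stratified over an arbitrary poset $P$. A perversity is encoded by a function
$q\colon P\to\{-2,-1,0,\dots,\infty\}$, which plays the part of $D\ov p$. We write $\crG X$ for the
Gajer space and $\cL X$ for the linkwise localization. We say that $X$ is \emph{tame} if a
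neighborhood of each stratum can be pushed into it along exit paths, and \emph{fibred} if the
starting points of exit paths can be moved in families (Definition~\ref{def:tame}).

\begin{theorem}\label{thm:A}
Let $X$ be a tame and fibred space, stratified over any poset. For every $q$, the simplicial sets
$\crG X$ and $\cL X$ are connected by natural weak equivalences over $\sing\,X$.
This applies to all homotopically stratified spaces with a locally finite set of strata, and to all
metrizable conically stratified spaces.
\end{theorem}

The strata need not be manifolds, or even locally contractible, and links may be disconnected or empty.
The depth may be infinite, and the stratification need not be locally finite.
One would like to have no hypothesis at all, but that statement is false.
Examples~\ref{ex:fibred} and~\ref{ex:tame} show that each of the two conditions is needed, even with two strata.

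\medskip
The definition of $\cL X$ is inductive and depends on an ordering of the strata. Our second result
replaces it with a universal property. Let $\exit(X)$ be the $\infty$-category of exit paths of $X$.

\begin{theorem}\label{thm:B}
Let $X$ be metrizable, tame and fibred. Among the presheaves of spaces on $\exit(X)$ whose value at
each point $x$ is $q(x)$-truncated, there is an initial one, $\cD$, and
$$\crG X\simeq \colim_{\exit(X)^{\mathrm{op}}}\cD .$$
Moreover, $\cD(x)$ is the Postnikov $q(x)$-section of the colimit of the $\cD(y)$ over the exit paths
$x\to y$ that leave the stratum of $x$.
\end{theorem}

Thus $\cD$ is a non-abelian counterpart of Deligne's sheaf, and the intersection homotopy type depends
only on $\exit(X)$ and $q$. For the cone of apex $v$ on a closed manifold $Y$, both $\cD(v)$ and the
colimit are the Postnikov section $P_{q(v)}Y$, which is the cone formula of \cite{CST2}.
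Theorem~\ref{thm:B} also gives a combinatorial formula for all filtered polyhedra, fibred or not
(Corollary~\ref{cor:poly}).

\medskip
\paragraph{\bf Outline of the paper}
Section~\ref{sec:perv} fixes the setting. Section~\ref{sec:tame} introduces tame and fibred spaces and
shows that a homotopy link is a homotopy retract of an open subset of $X$. This fact takes the place
of mapping cylinder neighborhoods. Section~\ref{sec:gajer} establishes three properties of $\crG$
near a stratum. In Section~\ref{sec:trunc} we show that these properties characterize $\cL$, deduce
both theorems, and give the counterexamples.

\medskip
\paragraph{\bf Notation and convention}
We set $I=[0,1]$. Path spaces carry the compact-open topology, and $\ev_t$ is evaluation at $t$.
We write $\Delta[n]$, $\Lambda[n,j]$ for simplicial sets and $\Delta^n$, $\Lambda^n_j$ for their realizations.

A map is \emph{$m$-connected}, or \emph{$m$-truncated}, if all its homotopy fibres are.
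Here $(-2)$-connected and $\infty$-truncated are no condition, $(-1)$-connected means non-empty,
$(-1)$-truncated means empty or contractible, and both $(-2)$-truncated and $\infty$-connected mean contractible.
The two classes of maps form a factorization system \cite[Example 5.2.8.16]{HTT}.
They are closed under composition, and a map lying in both is a weak equivalence.
If $f$ and $gf$ are $m$-connected, so is $g$. If $g$ and $gf$ are $m$-truncated, so is $f$.
A map is $m$-truncated exactly when its relative homotopy sets vanish in degrees $\geq m+2$.

\section{Perversity on poset-stratified spaces}\label{sec:perv}

\begin{definition}
A \emph{stratified space} over a poset $P$ is a space $X$ with a map $\pi\colon X\to P$ such that
$X_{\geq a}=\{x\mid \pi(x)\geq a\}$ is open for every $a\in P$.
Its \emph{strata} $X_a=\pi^{-1}(a)$ may be empty or disconnected. For $A\subset P$ we set $X_A=\pi^{-1}(A)$.
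A map is \emph{stratum-preserving} if it commutes with $\pi$.
For homotopies, $X\times I$ is stratified through its projection onto $X$.
\end{definition}

A stratified space in the sense of \cite[Definition 1.1]{CST} whose strata form a locally finite family
is stratified over the poset of its strata. Indeed, the complement of $X_{\geq S}$ is a locally finite
union of closures of strata.

\begin{definition}
A \emph{coperversity} is a function $q\colon P\to\{-2,-1,0,\dots,\infty\}$. We write $q(x)$ for $q(\pi(x))$.
The coperversity of a perversity $\ov p$ is $-2$ on regular strata and $\max(D\ov p(S),-2)$ on a
singular stratum $S$, where $D\ov p(S)=\operatorname{codim}S-2-\ov p(S)$.
\end{definition}

We fix $P$ and $q$. A subset of a Euclidean simplex $\tau$ has \emph{codimension $\geq c$} if it lies in
finitely many affine subspaces of codimension $\geq c$ of the affine span of $\tau$.
For $c>\dim\tau$, this means that it is empty.

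\begin{definition}
A simplex $\sigma\colon\Delta^n\to X$ is \emph{full} if $\tau\cap\sigma^{-1}X_a$ has codimension
$\geq q(a)+2$ in $\tau$, for every face $\tau$ of $\Delta^n$ and every $a\in P$.
\end{definition}

It suffices to check this condition on the interior of each face. For the coperversity of $\ov p$,
these are the $\ov p$-full simplexes of \cite[Definition 3.1]{CST}, polyhedra being finite unions of
simplexes as in \cite{CST1}.

\begin{definition}
A functor $F$ from stratified spaces over $P$ and stratum-preserving maps to simplicial sets is
\emph{homotopical} if it sends stratum-preserving homotopy equivalences to weak equivalences, and
commutes with unions of increasing sequences of open subsets.
\end{definition}

\section{Tame and fibred spaces}\label{sec:tame}

\begin{definition}
Let $\oH_a(X)$ be the space of paths $\omega\colon I\to X$ such that $\omega(0)\in X_a$ and $\pi\circ\omega$ is
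constant on $]0,1]$. We stratify it by $\pi\circ\ev_1$. The \emph{stratified homotopy link} $H_a(X)$ is
the subspace of paths with $\omega(1)\notin X_a$.
\end{definition}

Shrinking paths to their origin shows that $\ev_0\colon\oH_a(X)\to X_a$ is a homotopy equivalence of
unstratified spaces.

\begin{definition}\label{def:tame}
A stratified space $X$ is \emph{tame} if, for each $a$, there are an open set $N\supset X_a$ and a map
$h\colon N\to\oH_a(X)$ such that $\ev_1\circ h$ is the inclusion and $h(x)$ is constant for $x\in X_a$.

It is \emph{fibred} if the following holds for each $a$ and each compact metrizable space $K$.
Given $f\colon K\to\oH_a(X)$ and $g\colon K\times I\to X_a$ with $g(-,0)=\ev_0\circ f$, there is a \emph{lift}
$\tilde g\colon K\times I\to\oH_a(X)$ with
$$\tilde g(-,0)=f,\qquad \ev_0\circ\tilde g=g,\qquad \pi(\tilde g(z,t))=\pi(f(z)).$$
\end{definition}

It is enough to lift the beginning of the paths.

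\begin{proposition}\label{prop:germ}
Let $f$, $g$ be as above and $K_0=\{z\mid\pi(f(z))=a\}$. Let $\lambda\colon K\to I$ be continuous and positive
outside $K_0$. Suppose given a continuous map $\Gamma(z,t,s)\in X$, defined for $0\leq s\leq\lambda(z)$, with
$$\Gamma(z,0,s)=f(z)(s),\qquad\Gamma(z,t,0)=g(z,t),\qquad\pi(\Gamma(z,t,s))=\pi(f(z)(s)).$$
Then there is a lift whose paths run in the union of the images of $\Gamma$ and of the paths $f(z)$.
\end{proposition}

\begin{proof}
Write $\lambda=\lambda(z)$. We take for $\tilde g(z,t)$ the following path on $[0,1+t]$, rescaled to $I$:
$$s\mapsto\begin{cases}
\Gamma(z,t,s)&\text{if } 0\leq s\leq\lambda,\\
\Gamma(z,t+\lambda-s,\lambda)&\text{if }\lambda\leq s\leq\lambda+t,\\
f(z)(s-t)&\text{if }\lambda+t\leq s\leq 1+t.
\end{cases}$$
It starts at $g(z,t)$, lies in the stratum of $f(z)(1)$ for $s>0$, and equals $f(z)$ for $t=0$.
\end{proof}

A stratified metric space is \emph{homotopically stratified} \cite[Definition 2.3]{CST} if, for each
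pair of strata $S\preceq S'$, the stratum $S$ is forward tame in $S\cup S'$ and the homotopy link of
this pair fibres over $S$. We need only the following result of Hughes
\cite[Theorem 6.3 and Corollary 6.2]{Hug}, in the case of a single closed stratum.

\begin{proposition}[Hughes]\label{prop:hughes}
Let $X$ be homotopically stratified with finitely many strata, and let $X_a$ be a closed stratum.
Then a pair $(N,h)$ as in Definition~\ref{def:tame} exists for $a$. Lifts exist for any space $K$ and any $f$
with values in $H_a(X)$.
\end{proposition}

A space is \emph{conically stratified} \cite[Definition A.5.5]{HA} if each point of $X_a$ has an open
neighborhood isomorphic over $P$ to $Z\times C(Y)$. Here $Z$ is any space, $Y$ is stratified over
$P_{>a}$, and $C(Y)$ is the open cone with the teardrop topology, its apex lying over $a$.
CS sets are examples.

\begin{proposition}\label{prop:class}
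The following spaces are tame and fibred:
\begin{enumerate}[i)]
\item the open subsets and the subspaces $X_A$ of a tame and fibred space $X$;
\item the homotopically stratified spaces with a locally finite set of strata;
\item the metrizable conically stratified spaces.
\end{enumerate}
\end{proposition}

\begin{proof}
i) For $X_A$, restrict $h$ and use the same lifts. For an open set $U$, replace $N$ by
$\{y\in N\mid h(y)(I)\subset U\}$. Given a lifting problem in $U$, solve it in $X$ and apply
Proposition~\ref{prop:germ} to $\Gamma(z,t,s)=\tilde g(z,t)(s)$, with $\lambda$ a small constant.

\smallskip
For ii) and iii), we first show that tameness is local on a metrizable space, in the manner of
\cite[Section 2]{Qui}. Suppose that $X_a$ is covered by open sets $V_i$ with maps $h_i\colon V_i\to\oH_a(X)$
satisfying the two conditions on $h$. On $V=\bigcup V_i$, choose functions $\phi_i\colon V\to I$ with locally
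finite supports contained in the $V_i$, such that the interiors of the sets $\{\phi_i=1\}$ cover $V$. Put
$$k_{i,t}(y)=h_i(y)\bigl(1-(1-t)\phi_i(y)\bigr)\ \text{ for } y\in V_i,\qquad k_{i,t}(y)=y\ \text{ otherwise}.$$
These maps fix $X_a$ pointwise, preserve the strata for $t>0$, and are the identity for $t=1$.
Order the indices totally. A point $x\in X_a$ has a neighborhood $W$ that meets finitely many supports
and on which some $\phi_j$ equals $1$. On a smaller open neighborhood $W'$, the successive composites of
the corresponding $k_{i,t}$, taken in increasing order, stay in $W$ for all $t$. The other $k_{i,t}$ are the
identity on $W$. Hence the composite of all the $k_{i,t}$ is well defined and continuous on the union
$N$ of the sets $W'$. For $t=0$ it lands in $X_a$, because of the factor $k_{j,0}$. It defines $h(y)(t)$.

\smallskip
ii) Any compact subset of $X_{\geq a}$ has a neighborhood contained in some $X_A$, where $A$ is finite with
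least element $a$. Since Quinn's conditions concern pairs of strata, Proposition~\ref{prop:hughes} applies
to $X_A$. So $X$ is locally tame, and hence tame.

Given $f$ and $g$, the same proposition gives a lift $\tilde f$ over $K\menos K_0$. We may assume
$K_0\neq\emptyset$, and we fix metrics. A partition of unity on $K\menos K_0$ gives a positive continuous function
$\lambda(z)\leq\min(1,d(z,K_0))$ such that
$$d\bigl(\tilde f(z,t)(s),g(z,t)\bigr)\leq d(z,K_0)\quad\text{for all $t$ and all } s\leq\lambda(z).$$
Extend $\lambda$ by zero. Set $\Gamma(z,t,s)=\tilde f(z,t)(s)$ outside $K_0$ and $\Gamma(z,t,0)=g(z,t)$ on $K_0$.
This map is continuous, and Proposition~\ref{prop:germ} applies.

\smallskip
iii) The rays of the cones show that $X$ is locally tame, and hence tame.
Suppose first that $g$ takes its values in one chart $Z\times C(Y)$. For $s$ at most some constant
$\lambda>0$, we can write $f(z)(s)=(u(z,s),c(z,s))$. We apply Proposition~\ref{prop:germ} to
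$$\Gamma(z,t,s)=\begin{cases}(u(z,s-t),c(z,s))&\text{if }t\leq s,\\ (g(z,t-s),c(z,s))&\text{if }t\geq s.\end{cases}$$
The general case follows by the usual patching argument \cite{Dol}. After cutting $I$ into small intervals,
there is a partition of unity $\psi_1,\dots,\psi_m$ on $K$ such that each $g(\operatorname{supp}\psi_j\times I)$ lies in
a chart. Put $t_j=\psi_1+\dots+\psi_j$, and suppose the lift is defined for $t\leq t_{j-1}(z)$.
Over $\operatorname{supp}\psi_j$, lift the homotopy $g(z,\min(1,t_{j-1}(z)+t))$ starting from
$\tilde g(z,t_{j-1}(z))$, and keep the part $t\leq\psi_j(z)$. This extends the lift to $t\leq t_j(z)$.
\end{proof}

The next statement is a variant of \cite[Lemma 2.4]{Qui}; see also \cite[Appendix]{Fri}.
It does not require the deformation $h$ to stay inside $N$.

\begin{proposition}\label{prop:retract}
Let $(N,h)$ be as in Definition~\ref{def:tame}. A homotopical functor sends the composites
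$$\oH_a(N)\xrightarrow{\ev_1}N\xrightarrow{h}\oH_a(X)\quad\text{and}\quad
H_a(N)\xrightarrow{\ev_1}N\menos X_a\xrightarrow{h}H_a(X)$$
to weak equivalences.
\end{proposition}

\begin{proof}
For $\omega\in\oH_a(N)$, consider the map $\Theta(u,v)=h(\omega(u))(v)$ on $I^2$. It lies in $X_a$ for $uv=0$, and in
the stratum of $\omega(1)$ for $uv>0$. Restrict $\Theta$ to the segment from $p$ to $(1,1)$, and let $p$ move along
$\{uv=0\}$ from $(0,1)$ to $(1,0)$. This is a stratum-preserving homotopy from the inclusion
$\oH_a(N)\subset\oH_a(X)$ to $h\circ\ev_1$.

Now $\oH_a(X)$ is the increasing union of the open sets $O_n=\{\omega\mid\omega([0,1/n])\subset N\}$, and $O_1=\oH_a(N)$.
The maps $\omega\mapsto(s\mapsto\omega(\lambda s))$, for $1/n\leq\lambda\leq1$, show that $O_1\subset O_n$ is a stratum-preserving
homotopy equivalence. So a homotopical functor sends the inclusion to a weak equivalence.
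All these homotopies restrict to $H_a$.
\end{proof}

\section{The Gajer simplicial set}\label{sec:gajer}

The first result is due to Gajer \cite{Gaj} for filtered spaces; see also \cite{CST2}.

\begin{proposition}\label{prop:kan}
The full simplexes form a Kan subcomplex $\crG X$ of $\sing\,X$, and the functor $\crG$ is homotopical.
\end{proposition}

\begin{proof}
Preimages under surjective affine maps preserve codimension, so degeneracies of full simplexes are full.
Let $\sigma\colon\Lambda^n_j\to X$ be full on each face. Let $\rho\colon\Delta^n\to\Lambda^n_j$ be the projection parallel to
the line joining the $j$th vertex to the barycentre of the opposite face $\partial_j\Delta^n$.
For $i\neq j$, the map $\rho$ agrees on $\rho^{-1}(\partial_i\Delta^n)$ with an affine projection onto the span of
$\partial_i\Delta^n$. This projection remains surjective on the span of $\partial_j\Delta^n$. So $\sigma\circ\rho$ is full.

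Fullness depends only on $\pi\circ\sigma$, so $\crG(X\times I)=\crG X\times\sing\,I$. Compactness of simplexes gives the
condition on unions.
\end{proof}

We need subdivisions that preserve fullness. The use of points close to the barycentres comes from \cite{CST1}.
Here a simplex may meet infinitely many strata, and we choose these points by a measure argument.
We identify a simplicial map $K\to\crG X$ with the corresponding map $|K|\to X$.

\begin{proposition}\label{prop:subdiv}
Let $K$ be a finite ordered simplicial complex and $f\colon K\to\crG X$ a simplicial map. Let $\cU$ be a family of
open sets covering $f(|K|)$. There is an ordered subdivision $K'$ of $K$ such that $f$ is full on each simplex
of $K'$ and sends it into a member of $\cU$. The two resulting maps $|K|=|K'|\to|\crG X|$ are joined by a
homotopy sending $\tau\times I$ into $|\crG(f(\tau))|$, for each simplex $\tau$ of $K$.
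\end{proposition}

\begin{proof}
The image of $f$ meets countably many strata. Indeed, fix a countable base of $|K|$. If $f^{-1}X_a\neq\emptyset$, some
basic set $B$ meets $f^{-1}X_a$ and lies in $f^{-1}X_{\geq a}$. Then $a$ is the least element of $\pi f(B)$.

Let $\tau$ be a simplex of $K$ and $\alpha\colon\Delta^m\to\tau$ an affine map, possibly with empty domain, such that
$f\circ\alpha$ is full. For $b\in\tau$, let $b*\alpha\colon\Delta^{m+1}\to\tau$ be its affine cone with vertex $b$.
We claim that $f\circ(b*\alpha)$ is full for almost every $b$.
Let $\varphi$ be an open face of $\Delta^{m+1}$ having the new vertex among its vertices. The map
$(z,b)\mapsto(b*\alpha)(z)$ is a submersion on $\varphi\times\mathring\tau$. By parametric transversality, for almost every $b$
the affine map $(b*\alpha)|_\varphi$ is transverse to any given affine subspace $E$ of the span of $\tau$. The preimage of $E$ is
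then empty or of the same codimension as $E$. We apply this to the countably many subspaces that witness the
fullness of $f|_\tau$, and the claim follows.

We triangulate $|K|\times I$ by induction on the skeleta. The prism $\tau\times I$ is the cone, with vertex $(b_\tau,1)$,
on $(\tau\times\{0\})\cup(\partial\tau\times I)$, which is already triangulated. The new vertex is ordered last.
By the claim, we can choose $b_\tau$ so that the composite $|K|\times I\to|K|\to X$ is full on all the new simplexes.
We can also require its barycentric coordinates to be at least $\delta=1/(2\dim K+2)$.
On $|K|\times\{1\}$ we obtain a subdivision whose mesh is at most $1-\delta$ times that of $K$, and the prism gives the
homotopy. We iterate until the mesh is smaller than a Lebesgue number of $f^{-1}\cU$.
\end{proof}

The following consequence is proved in \cite[Proposition 3.4]{CST} under connectedness hypotheses.

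\begin{corollary}\label{cor:MV}
For open subsets $U$, $V$ of any stratified space, the inclusion
$$\crG U\cup_{\crG(U\cap V)}\crG V\to\crG(U\cup V)$$
is a weak equivalence.
\end{corollary}

\begin{proof}
By simplicial approximation, a relative homotopy class is represented by a simplicial map from a triangulated disc.
Proposition~\ref{prop:subdiv} deforms it, as a map of pairs, into $\crG U\cup\crG V$.
\end{proof}

\begin{definition}\label{def:D}
Let $F$ be a functor from stratified spaces over $P$ to simplicial sets, with a natural map $F\to\sing$.
Let $X=X_{\geq a}$, and write $S=X_a$, $H=H_a(X)$, $\oH=\oH_a(X)$. We consider three conditions on $F$ at $(X,a)$.
\begin{enumerate}[(D1)]
\item The map $FH\to F\oH$ is $q(a)$-connected.
\item The map $F\oH\to\sing\,\oH$ is $q(a)$-truncated.
\item The following square is a homotopy pushout:
$$\xymatrix{FH\ar[r]^-{\ev_1}\ar[d]&F(X\menos S)\ar[d]\\ F\oH\ar[r]^-{\ev_1}&FX.}$$
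\end{enumerate}
\end{definition}

Let $\crGf X$ be the union of the $\crG(X_A)$ for $A$ finite. It is a Kan subcomplex of $\crG X$.

\begin{proposition}\label{prop:D}
The functor $\crG$ always satisfies {\rm(D1)}. If $X$ is fibred, both $\crG$ and $\crGf$ satisfy {\rm(D2)}.
If $X$ is tame, $\crG$ satisfies {\rm(D3)}.
\end{proposition}

\begin{proof}
(D1) A full simplex of dimension $\leq q(a)+1$ does not meet the stratum over $a$. So $\crG H$ and $\crG\oH$ have the same
$(q(a)+1)$-skeleton.

\smallskip
(D2) We may compose with the weak equivalence $\ev_0\colon\sing\,\oH\to\sing\,S$. As we deal with Kan complexes, it suffices
to solve the lifting problems against $\partial\Delta[k]\subset\Delta[k]$ for $k\geq q(a)+2$.
So let $g\colon\Delta^k\to S$ be given, with a lift $f\colon\partial\Delta^k\to\oH$ of its boundary that is full on each face.
For $k=0$ we take a constant path. Otherwise, let $b$ be the barycentre of $\Delta^k$. Let $\tilde g$ be a lift of the homotopy
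$(z,t)\mapsto g((1-t)z+tb)$ starting from $f$, and set
$$\sigma\bigl((1-t)z+tb\bigr)(s)=\tilde g(z,t)\bigl((1-t)s\bigr).$$
For $t=1$ this is the constant path at $g(b)$. Hence $\sigma\colon\Delta^k\to\oH$ is well defined and continuous. It extends $f$ and lies over $g$.

For $t<1$, its value is in the stratum of $f(z)$. So the preimage of a stratum under $\sigma$ is the cone, without its vertex
$b$, on the preimage under $f$, with $b$ added in the case of the stratum over $a$. Coning preserves codimension, and $\{b\}$
has codimension $k\geq q(a)+2$. Therefore $\sigma$ is full. It meets finitely many strata if $f$ does.

\smallskip
(D3) Choose $(N,h)$ for $a$ and consider the maps
\begin{multline*}
\crG\oH_a(N)\cup_{\crG H_a(N)}\crG(X\menos S)\xrightarrow{\ \alpha\ }
\crG N\cup_{\crG(N\menos S)}\crG(X\menos S)\\
\xrightarrow{\ \beta\ }\crG\oH\cup_{\crG H}\crG(X\menos S)\xrightarrow{\ \gamma\ }\crG X.
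\end{multline*}
They are induced by $\ev_1$, $h$ and $\ev_1$ respectively, and are the identity on $\crG(X\menos S)$.
The three pushouts are taken along injections, so they are homotopy pushouts.
The composite $\beta\alpha$ is a weak equivalence by Proposition~\ref{prop:retract}, and so is $\gamma\beta$ by Corollary~\ref{cor:MV}.
Thus $\beta$ has a left and a right inverse in the homotopy category, and $\gamma$ is a weak equivalence.
\end{proof}

If the stratification is locally finite, then $\crGf X=\crG X$. In general, we cannot argue by induction on the strata,
and we use the dimension instead.

\begin{proposition}\label{prop:fin}
If $X$ is tame and fibred, the inclusion $\crGf X\subset\crG X$ is a weak equivalence.
\end{proposition}

\begin{proof}
We show by induction on $n$ that, for every open set $U\subset X$, any map
$(D^n,S^{n-1})\to(|\crG U|,|\crGf U|)$ can be deformed as a map of pairs into $|\crGf U|$. Such a deformation can then be
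taken relative to $S^{n-1}$. The case $n=0$ is clear.

For $n>0$, represent the map by a simplicial map $f\colon K\to\crG U$, where $K$ is a triangulated $n$-disc and
$f(\partial K)\subset\crGf U$. By fullness, each point $x$ of $f(|K|)$ satisfies $q(x)+2\leq n$.
The space $U$ is tame and fibred, so we have neighborhoods $N_a\subset U$ of its strata as in Definition~\ref{def:tame}.
By Proposition~\ref{prop:subdiv}, we may assume that each $n$-simplex $\tau$ is sent into some $N_{a(\tau)}$ with $q(a(\tau))+2\leq n$.
For a simplex $\rho$ of $K$, let $W_\rho$ be the intersection of the $N_{a(\tau)}$ for $\tau\supset\rho$.
Then $f(\rho)\subset W_\rho$, and $W_{\rho'}\subset W_\rho$ whenever $\rho'\subset\rho$.

We deform $|K|\to|\crG U|$ one skeleton at a time, relative to $\partial K$, keeping each $\rho$ inside $|\crG W_\rho|$.
By the induction hypothesis for the sets $W_\rho$ and by homotopy extension, we can arrange that each $\rho$ of dimension $<n$
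is sent into $|\crGf W_\rho|$.

An $n$-simplex $\tau$ now gives a map $(\tau,\partial\tau)\to(|\crG N_a|,|\crGf N_a|)$, with $a=a(\tau)$.
The inclusion $N_a\subset U$ factors through $\oH_a(U)$. By (D2) for both functors, the inclusion
$\crGf\oH_a(U)\subset\crG\oH_a(U)$ is $q(a)$-truncated. Since $n\geq q(a)+2$, we can deform $\tau$ into $|\crGf U|$
relative to its boundary.
\end{proof}

\section{Postnikov truncation of links and exit paths}\label{sec:trunc}

\subsection{Linkwise localization}

We extend the order of $P$ to a total order. The sets $X_{\geq a}$ remain open. This changes neither $\crG X$ nor the exit
paths, nor the properties of being tame or fibred.

For a simplicial map $Y\to B$ and $-2\leq m\leq\infty$, let
$$Y\longrightarrow\tP_m(Y\to B)\longrightarrow B$$
be the functorial factorization given by the small object argument, for all the horn inclusions and the inclusions
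$\partial\Delta[k]\subset\Delta[k]$ with $k\geq m+2$. The first map is an $m$-connected injection and the second is an $m$-truncated Kan
fibration. So this is the fibrewise Postnikov $m$-section. It commutes with filtered colimits. The cancellation rules
recalled in the introduction give two more properties.
\begin{enumerate}[(P1)]
\item If $Y\to B$ is $m$-connected, then $\tP_m(Y\to B)\to B$ is a weak equivalence.
\item Consider a map from $Y\to B$ to $Y'\to B'$ such that $Y\to Y'$ is a weak equivalence and $B\to B'$ is $m$-truncated.
Then $\tP_m(Y\to B)\to\tP_m(Y'\to B')$ is a weak equivalence.
\end{enumerate}

\begin{definition}
Let $F\to\sing$ be as in Definition~\ref{def:D}. For $X=X_A$ with $A$ finite, we define a natural map $\cL^FX\to FX$ by
induction on the cardinality of $A$, starting with $\cL^F\emptyset=\emptyset$. If $a=\min A$, the spaces $H$ and $X\menos S$ are
stratified over $A\menos\{a\}$, and $\cL^FX$ is the pushout of
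\begin{equation}\label{eq:L}
\tP_{q(a)}(\cL^FH\to F\oH)\longleftarrow\cL^FH\xrightarrow{\ \ev_1\ }\cL^F(X\menos S).
\end{equation}
The map to $FX$ is induced by $\ev_1\colon\oH\to X$ and by the inclusion of $X\menos S$.
An empty stratum contributes nothing, so the result does not depend on $A$. For arbitrary $X$, we set
$$\cL^FX=\colim_{A\text{ finite}}\cL^F(X_A).$$
The \emph{linkwise localization} of $X$ is $\cL X=\cL^{\sing}X$.
\end{definition}

The left map of \eqref{eq:L} is injective, so the pushout is a homotopy pushout. For $F=\sing$, property (P2) allows us to
replace $\sing\,\oH$ by $\sing\,S$. The left term is then the fibrewise localization of $\cL H\to\sing\,S$ along
$S^{q(a)+1}\subset D^{q(a)+2}$. A regular stratum has $H=\emptyset$ and $q=-2$, and contributes its own homotopy type.
So, for finitely many strata, $\cL X$ is the space $\cL_\Phi X$ of \cite[Subsection 4.1]{CST}. The total order records the
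choice of a bottom stratum at each step.

If $F$ is homotopical, so is $\cL^F$. Indeed, the constructions $H$, $\oH$, $X\menos S$ and $X_A$ preserve stratum-preserving
homotopies and increasing unions of open sets, and we conclude by induction with (P2).
For every $F$, we have natural maps over $\sing\,X$,
\begin{equation}\label{eq:zigzag}
FX\longleftarrow\cL^FX\longrightarrow\cL X.
\end{equation}

\begin{proposition}\label{prop:step}
Let $X=X_A$ with $A$ finite and $a=\min A$. Suppose that $F$ satisfies {\rm(D1)}, {\rm(D2)} and {\rm(D3)} at $(X,a)$.
If the maps \eqref{eq:zigzag} are weak equivalences for $H$ and for $X\menos S$, then they are weak equivalences for $X$.
\end{proposition}

\begin{proof}
Let $Z$ be the left term of \eqref{eq:L}. The map $\cL^FH\to F\oH$ is $q(a)$-connected by (D1). So $Z\to F\oH$ is a weak
equivalence by (P1), and then $\cL^FX\to FX$ is one by (D3).
By (D2) and (P2), the map $Z\to\tP_{q(a)}(\cL H\to\sing\,\oH)$ is a weak equivalence. Hence so is $\cL^FX\to\cL X$.
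\end{proof}

\subsection{Comparison with the Gajer space}

Together with Proposition~\ref{prop:class}, the next result proves Theorem~\ref{thm:A}.

\begin{theoremb}\label{thm:main}
If $X$ is tame and fibred, the maps $\crG X\leftarrow\cL^{\crG}X\to\cL X$ are weak equivalences.
\end{theoremb}

\begin{proof}
Suppose first that $X=X_A$ with $A$ finite, and use induction on the cardinality of $A$.
Let $a=\min A$ and choose $(N,h)$ for $a$. The open sets $X\menos S$ and $N\menos S$ are tame and fibred, and are stratified over
$A\menos\{a\}$. So the result holds for them.

Let $\theta$ be either of the two natural maps of the statement. Its source and target are homotopical functors.
By Proposition~\ref{prop:retract}, the maps
$$H_a(N)\xrightarrow{\ev_1}N\menos S\xrightarrow{h}H$$
exhibit $\theta_H$ as a retract of $\theta_{N\menos S}$ in the homotopy category. Hence $\theta_H$ is a weak equivalence.
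Propositions~\ref{prop:D} and~\ref{prop:step} complete the induction.

In general, each $X_A$ is tame and fibred. Passing to the filtered colimit over the finite sets $A$, we get weak
equivalences $\crGf X\leftarrow\cL^{\crG}X\to\cL X$. We conclude with Proposition~\ref{prop:fin}.
\end{proof}

In particular, the homotopy type of $\cL X$ does not depend on the total order.

\subsection{Exit paths}

Following Lurie \cite[Appendix A.6]{HA}, let $\exit(X)\subset\sing\,X$ consist of the simplexes $\sigma$ such that the stratum of
$\sigma(t_0,\dots,t_n)$ depends only on the largest $i$ with $t_i\neq0$. This simplicial set is an $\infty$-category when $X$ is
conically stratified \cite[Theorem A.6.4]{HA}. For metrizable $X$, Waas \cite[Theorem C]{Waa} shows that it is an
$\infty$-category if and only if $\ev_0\colon H_a(X)_b\to X_a$ is a Serre fibration for all $a<b$. This condition holds if $X$ is fibred.
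So Theorem~\ref{thm:B} follows from Theorem~\ref{thm:main} and the next result, which needs no tameness.

\begin{theoremb}\label{thm:exit}
Suppose that $\cE=\exit(X)$ is an $\infty$-category. The $\infty$-category of presheaves on $\cE$ with a $q(x)$-truncated value at each
$x$ has an initial object $\cD$. We have $\cL X\simeq\colim_{\cE^{\mathrm{op}}}\cD$, and
\begin{equation}\label{eq:deligne}
\cD(x)\simeq P_{q(x)}\Bigl(\colim_{x\to y,\ \pi(y)>\pi(x)}\cD(y)\Bigr).
\end{equation}
\end{theoremb}

\begin{proof}
We identify presheaves with right fibrations. The colimit of a presheaf is the homotopy type of the total space
\cite[Corollary 3.3.4.6]{HTT}. We call a presheaf \emph{truncated} if it satisfies the condition of the statement.

\smallskip
\emph{Step 1: a model for $\cD$.}
For a simplicial set $\cE'$ over the nerve of $P$, factor $\emptyset\to\bD(\cE')\to\cE'$ by the small object argument for the following maps:
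\begin{itemize}
\item the inclusions $\Lambda[k,j]\subset\Delta[k]$ with $0<j\leq k$, over any $k$-simplex of $\cE'$;
\item the inclusions $\partial\Delta[k]\subset\Delta[k]$ over a single vertex $x$, with $k\geq q(x)+2$.
\end{itemize}
The functor $\bD$ commutes with filtered colimits, and $\bD(\cE')\to\cE'$ is a truncated right fibration.
Let $\cF\to\cE'$ be another one. Each of the inclusions above induces a trivial fibration on $\mathrm{Map}_{\cE'}(-,\cF)$.
For the horns, this holds for any right fibration. For the boundaries, it holds because the fibre $\cF_x$ is $(k-2)$-truncated.
Hence $\mathrm{Map}_{\cE'}(\bD(\cE'),\cF)$ is contractible, and $\bD(\cE')$ is the initial truncated presheaf $\cD_{\cE'}$.

\smallskip
\emph{Step 2: removing the bottom stratum.}
Suppose that $\cE'$ lies over $P_{\geq a}$, and let $\cU'$ be its part over $P_{>a}$. Consider an attachment in the construction of $\bD(\cE')$.
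If the first vertex of its simplex lies over $\cU'$, so does the whole simplex. Otherwise, it adds no simplex over $\cU'$, since all the
new simplexes contain that first vertex. So $\bD(\cU')$ is the part of $\bD(\cE')$ over $\cU'$. The rest is obtained by filling horns and
attaching cells of dimension $\geq q(a)+2$. Hence $\bD(\cU')\to\bD(\cE')$ is $q(a)$-connected.

\smallskip
\emph{Step 3: base change.}
Let $u\colon\cE'\to\cE$ be a cocartesian fibration over $P$, and let $R_y$ be the presheaf represented by $y\in\cE$. The inclusion of the fibre
$\cE'_y$ in the comma category $\cE'\times_{\cE}\cE_{/y}$ is a right adjoint, so it is cofinal. Therefore $u^*R_y$ is the colimit of the
presheaves $R_{y'}$ for $y'\in\cE'_y$. For any presheaf $G$ on $\cE'$, we deduce
\begin{equation}\label{eq:fibre}
\colim u^*R_y\simeq|\cE'_y|\qquad\text{and}\qquad(u_*G)(y)\simeq\lim_{y'\in\cE'_y}G(y').
\end{equation}
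Thus both $u^*$ and its right adjoint $u_*$ preserve truncated presheaves. It follows that $u^*$ preserves the initial one. In other words,
$\bD(\cE')\to u^*\bD(\cE)$ is a fibrewise equivalence.

We apply this to the left fibration $\cE_{x/}\to\cE$ and to its part over $P_{>\pi(x)}$. Since $\cE_{x/}$ has an initial object,
$\bD(\cE_{x/})\simeq\cD(x)$. By Step~2, the map from the colimit in \eqref{eq:deligne} to $\cD(x)$ is $q(x)$-connected.
As $\cD(x)$ is $q(x)$-truncated, this proves \eqref{eq:deligne}.

\smallskip
\emph{Step 4: the three conditions.}
Put $FX=\bD(\exit(X))$, with its natural map to $\sing\,X$. Suppose $X=X_{\geq a}$, and set $\cS=\sing\,S$ and $\cU=\exit(X\menos S)$.
We have
$$\ov\cH:=\exit(\oH)=\cS\times_{\cE}\mathrm{Fun}(\Delta[1],\cE),\qquad\cH:=\exit(H)=\ov\cH\times_{\cE}\cU .$$
Indeed, on both sides of the first equality, an $n$-simplex is a map $\Delta^n\times I\to X$ that sends $\Delta^n\times\{0\}$ into $S$, and whose stratum at
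$(t,s)$, for $s>0$, depends only on the largest $i$ with $t_i\neq0$.
So $\ov\cH$ and $\cH$ are $\infty$-categories. Moreover, $\ev_1\colon\ov\cH\to\cE$ is a cocartesian fibration, by the dual of
\cite[Corollary 2.4.7.12]{HTT}. So are $\cU\to\cE$ and $\cH\to\cE$.

Condition (D1) is Step~2 for $\ov\cH$.

For (D2), the inclusion of the constant paths $c\colon\cS\to\ov\cH$ is left adjoint to $\ev_0$. So $c^{\mathrm{op}}$ is cofinal, and
$c^*\bD(\ov\cH)\to\bD(\ov\cH)$ is a weak equivalence over $\cS$. Its source is a right fibration over the Kan complex $\cS$, hence a Kan
fibration, and its fibres are $q(a)$-truncated. This gives (D2).

For (D3), by Step~3 it suffices to prove the following for every presheaf $G$ on $\cE$: the colimits of its pullbacks to $\cH$, $\cU$, $\ov\cH$
and $\cE$ form a pushout square. This property is stable under colimits in $G$, so we may take $G=R_y$.
By \eqref{eq:fibre}, the square is then that of the fibres over $y$. If $y\in\cU$, then $\cH_y=\ov\cH_y$ and $\cU_y=\cE_y$.
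If $y\in\cS$, then $\cH_y$ and $\cU_y$ are empty, $\cE_y$ is a point, and $\ov\cH_y\simeq\cS_{/y}$ is contractible.
In both cases the square is a pushout.

\smallskip
\emph{Step 5: conclusion.}
The hypothesis of the theorem passes from $X$ to $H$, to $X\menos S$ and to each $X_A$. By induction, Proposition~\ref{prop:step} shows that the maps
\eqref{eq:zigzag} are weak equivalences for each $X_A$ with $A$ finite. Since $\exit(X)$ is the union of the $\exit(X_A)$, they are weak
equivalences for $X$.
\end{proof}

\begin{corollary}\label{cor:poly}
Let $K$ be a locally finite simplicial complex filtered by subcomplexes, and let $\ov p$ be any perversity on $|K|$.
For a simplex $\tau$, let $q(\tau)$ be the value of the coperversity on the stratum containing its interior. Then
$$\crG_{\ov p}|K|\simeq\hocolim_{\tau}\cD(\tau),\qquad\text{where}\qquad
\cD(\tau)\simeq P_{q(\tau)}\Bigl(\hocolim_{\tau'\supsetneq\tau}\cD(\tau')\Bigr).$$
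\end{corollary}

\begin{proof}
A singular simplex meets finitely many open simplexes of $K$. So the Gajer space does not change if we stratify $|K|$ by its open simplexes and use the
coperversity $q$. This stratification is metrizable and conical, and its exit category is equivalent to the poset of faces
\cite[Proposition A.6.8 and Theorem A.6.10]{HA}. We apply Theorem~\ref{thm:B}.
\end{proof}

\subsection{Examples}

We show that neither hypothesis of Theorem~\ref{thm:A} can be removed. In the first two examples, the strata are a closed set $S$ and its complement,
on which $q=-2$.

\begin{example}[Tame but not fibred]\label{ex:fibred}
Let $X=\R^n$ with $n\geq2$, let $S$ be a compact segment of positive length, and let $q(S)=n-2$. This is the zero perversity if $S$ is given the
formal codimension $n$. The space is tame, with $N=X$ and $h(y)$ the segment joining the nearest point of $S$ to $y$.
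By Proposition~\ref{prop:retract}, the map $\ev_1\colon H\to X\menos S\simeq S^{n-1}$ is a weak equivalence. As $S$ is contractible, we get
$$\cL X\simeq P_{n-2}S^{n-1}\simeq *.$$
On the other hand, full simplexes of dimension $<n$ avoid $S$, and a full $n$-simplex meets $S$ at finitely many interior points.
Its boundary is thus homologous in $X\menos S$ to a sum of singular spheres of arbitrarily small diameter.
Each of them lies in a ball that misses some point $e\in S$. It is null-homologous in $X\menos S$, since $X\menos S\to X\menos\{e\}$ is a homotopy
equivalence. Hence the homology of $\crG X$ in degree $n-1$ is $\Z$, and $\crG X\not\simeq\cL X$.
\end{example}

\begin{example}[Fibred but not tame]\label{ex:tame}
Let $X=\partial\Delta^{n+1}$ with $n\geq2$. Let $S$ be an infinite convergent sequence together with its limit, contained in a segment interior to a facet,
and let $q(S)\leq n-3$. Paths in $S$ are constant, so $X$ is fibred. The facets of $X$ are full, so the fundamental class of $X$ comes from $\crG X$.

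The map $\ev_0$ is constant on any singular simplex of $\oH$. So the image in $X$ of a simplex of $\cL X$ contains at most one point of $S$.
Every cycle of $\cL X$ therefore misses a point of $X$, and the fundamental class does not come from $\cL X$.
Thus $\crG X$ and $\cL X$ are not equivalent over $\sing\,X$.
\end{example}

\begin{remark}
For Quinn's spaces, local finiteness cannot simply be omitted. Stratify the Hawaiian earring $X$ by its base point and its open arcs, and take $q=-2$.
Each pair of strata satisfies Quinn's conditions. The fundamental group of $\crG X=\sing\,X$ is uncountable. That of $\cL X$ is countable, since
$\cL X$ is the colimit of a sequence of finite wedges of circles, up to homotopy.

We do not know whether, for tame metrizable spaces, the fibred condition in Theorem~\ref{thm:A} can be weakened to the assumption that $\exit(X)$
is an $\infty$-category.
\end{remark}

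\end{document}
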